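\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}

\title[Weak uniqueness by Fourier series]{Weak uniqueness for the nondegenerate stochastic heat equation: a short proof by Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of uniqueness in law for the stochastic heat equation
$$\partial_tu=\Delta u+g(u)\dot W$$
on the one-dimensional torus, with space-time white noise and $L^2$ initial data. The coefficient $g$ is globally $\beta$-H\"older, bounded away from zero, and possibly unbounded. Han proved this result for $\beta>\frac23$ by a reflection coupling. Our argument uses no coupling and works for every $\beta>\frac12$. Near any fixed continuous path, $g^2$ differs from a deterministic variance by a small absolutely convergent Fourier series in the unknown. One application of the scalar It\^o formula then shows that the characteristic functional is the fixed point of a contraction.
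\end{abstract}

\maketitle

\section{Introduction}

We study the stochastic heat equation (SHE)
\begin{equation}\label{she}
\partial_tu=\Delta u+g(u)\,\dot W,\qquad u(0)=u_0\in L^2(\T),
\end{equation}
on $\T=\R/\Z$, driven by a space-time white noise $\dot W$. For a function $h$ on $\R$, write
$$[h]_\beta=\sup_{v\ne v'}\frac{|h(v)-h(v')|}{|v-v'|^\beta}.$$
We prove the following.

\begin{theorem}\label{main}
Let $g:\R\to\R$ satisfy
\begin{equation}\label{hyp}
\tfrac12<\beta<1,\qquad [g]_\beta<\infty,\qquad c_g:=\inf_{\R}|g|>0 .
\end{equation}
For each deterministic $u_0\in L^2(\T)$ and each $T>0$, all weak mild solutions of \eqref{she} induce the same law on $C([0,T];L^2(\T))$.
\end{theorem}

For $\beta>\frac23$ this is exactly the main theorem of Han \cite[Theorem 1.1]{HanA}. As in that theorem, neither $g$ nor $u_0$ has to be bounded.

\subsection{Earlier work on H\"older noise coefficients}

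Weak existence for \eqref{she} is classical \cite{GG} and is not used below. The uniqueness results that bear on Theorem \ref{main} are these.

\begin{enumerate}
\item When $g$ may vanish, pathwise uniqueness on the real line holds for $\beta>\frac34$ by Mytnik and Perkins \cite{MP}, and for $\beta=\frac34$ by Li, Xiong and Yang \cite{LXY}. Below $\frac34$ even uniqueness in law can fail, by Mueller, Mytnik and Perkins \cite{MMP}.
\item Han \cite{HanA} obtained Theorem \ref{main} for $\beta>\frac23$. His proof splits the noise and constructs a second SPDE whose noise is reflected along the difference of the two solutions. It controls this difference by a variational It\^o formula in a negative Sobolev space, with separate estimates at small and large distances. The martingale problem and the Markov property then lead from one-time marginals to path laws.
\item Han \cite{HanB} later reached every $\beta>0$, provided that $g$ or $u_0$ is bounded. That proof combines a generalized coupling, a Haar factorization of the covariance, and an iterated Gaussian expansion on each Littlewood--Paley block of the coefficient. The case of unbounded $g$ with general $u_0\in L^2$ is left open there. Theorem \ref{main} settles it in the range $\frac12<\beta\le\frac23$.
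\end{enumerate}

Our method has different ancestors. Freezing the coefficient, perturbing and localizing is the scheme of Stroock and Varadhan \cite{SV}. Bounding the largest discrepancy between two solutions by half of itself is a familiar way to close such an argument; see Bass and Perkins \cite{BP}. The closest precedent we know is the work of Kallsen and Kr\"uhner \cite{KK}. They prove uniqueness for finite-dimensional martingale problems by localizing the symbol and expanding it in an absolutely convergent Fourier series. For the SHE, our identity \eqref{fixed} is a relative of Mytnik's exponential duality \cite{Myt} and of the moment duality of Athreya and Tribe \cite{AT}, who expand the variance in a power series.

What we add is the observation that the Fourier argument survives white noise, since its contraction constant does not involve the heat kernel, together with a localization in path space that makes the frozen coefficient deterministic.

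\subsection{Main ideas of the proof}

Suppose first that $u_0=0$ and
$$g(v)^2=1+\sum_k\mu_ke^{i\xi_kv},\qquad \sum_k|\mu_k|\le\tfrac12 .$$
For deterministic $f\in L^2([0,T]\times\T)$, let $\Phi(f)=\E\exp\big(i\iint f\,g(u)\,dW\big)$. It\^o's formula writes $\Phi(f)$ as a Gaussian term plus an average, over points $(t,x)$, of
$$\E\Big[\exp\Big(i\int_0^t\!\!\int_\T f\,g(u)\,dW\Big)\big(g(u(t,x))^2-1\big)\Big].$$
The averaging measure has mass at most one. Now $u(t,x)$ is itself the integral of a deterministic kernel against $g(u)\,dW$. After inserting the Fourier series, the last display is therefore a combination of other values of $\Phi$, with total weight at most $\frac12$. So $\Phi$ is the fixed point of a contraction for the supremum norm, and is unique.

A general $g$ has this form locally. As long as $u-e^{t\Delta}u_0$ stays uniformly close to a given continuous function $\varphi$, we may replace $g^2$ by a small periodic perturbation of the deterministic variance $g(e^{t\Delta}u_0+\varphi)^2$. Hence any two solution laws agree on a ball around $\varphi$, and countably many such balls cover path space.

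\subsubsection{The threshold $\frac12$}
The assumption $\beta>\frac12$ is used once, in Lemma \ref{fold}. It is the hypothesis of Bernstein's theorem on absolute convergence of Fourier series, which fails at $\beta=\frac12$ \cite[Chapter VI, \S3]{Zyg}. The method thus does not recover the smaller exponents of \cite{HanB}. Nor does it give the extension to systems in \cite[Theorem 1.2]{HanA}, since in $d$ variables Bernstein's theorem needs more than $d/2$ derivatives.

\section{Preliminaries: solutions as continuous fields}

\subsection{Notation and solution class}

Put $H=L^2(\T)$ and $S_t=e^{t\Delta}$, and let $p_t$ be the heat kernel of $\T$. A \emph{weak mild solution} is an adapted process $U$ with continuous paths in $H$, on a filtered probability space carrying a cylindrical Wiener process $W$ on $H$, such that
\begin{equation}\label{mild}
U_t=S_tu_0+\int_0^tS_{t-s}\big(g(U_s)\,dW_s\big),\qquad t\in[0,T].
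\end{equation}
We assume no moment bound, so this class contains the one in \cite{HanA}. Filtrations are augmented to satisfy the usual conditions. We identify $W$ with a space-time white noise and use the stochastic integral of Walsh \cite{Walsh}.

Points of $Q=[0,T]\times\T$ are written $z=(t,x)$. Set
$$m(z)=S_tu_0(x),\qquad p^z(s,y)=\mathbf 1_{\{s<t\}}\,p_{t-s}(x-y),\qquad \cC=\{\psi\in C(Q):\psi(0,\cdot)=0\}.$$
With the supremum norm, $\cC$ is a separable Banach space. The stochastic convolution of a predictable field $\sigma$ is
$$I_\sigma(z)=\int_Qp^z\sigma\,dW .$$
Since $|g(v)|\le|g(0)|+[g]_\beta|v|^\beta$, we have
\begin{equation}\label{growth}
\|g(h)\|_{L^{2/\beta}(\T)}\le|g(0)|+[g]_\beta\|h\|_H^\beta,\qquad h\in H.
\end{equation}

We use Kolmogorov's criterion in the following form \cite[Theorem 3.23 and Corollary 16.9]{Kal}. Suppose that a family of random fields on $Q$ vanish at $t=0$ and satisfy $\E|Y(z)-Y(z')|^n\le C|z-z'|^{2+\alpha}$ with common constants $n,\alpha,C>0$. Then they have continuous versions, whose laws are tight on $\cC$.

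\subsection{Continuity of stochastic convolutions}

The next estimate is standard. The exponent $2/\beta$ is chosen to match \eqref{growth}.

\begin{lemma}\label{conv}
Let $\sigma$ be predictable with $\sup_t\|\sigma(t,\cdot)\|_{L^{2/\beta}}\le R$ a.s., where $R$ is a constant. Then $\int_Q(p^z\sigma)^2\le CR^2$, and for $n\ge2$,
\begin{equation}\label{incr}
\|I_\sigma(z)-I_\sigma(z')\|_{L^n(\Omega)}\le C_nR\,\big(|x-x'|+|t-t'|^{1/2}\big)^{(1-\beta)/2}.
\end{equation}
Consequently $I_\sigma$ has a version in $\cC$, and for fixed $R$ the laws of these versions form a tight family.
\end{lemma}

\begin{proof}
Let $q=2/(1-\beta)$, so that $\|h\sigma(s,\cdot)\|_{L^2}\le R\|h\|_{L^q}$ by H\"older's inequality. The usual heat kernel bounds read
$$\|p_r\|_{L^q}+r^{1/2}\|\partial_xp_r\|_{L^q}+r\|\partial_rp_r\|_{L^q}\le Cr^{-(1+\beta)/4},\qquad 0<r\le T.$$
Let $t\le t'$ and $d=|x-x'|+|t-t'|^{1/2}$. Treating $s<t$ and $t\le s<t'$ separately gives
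$$\int_Q(p^z-p^{z'})^2\sigma^2\le CR^2\Big(\int_0^\infty r^{-\frac{1+\beta}2}\min\Big(1,\frac{d^2}r\Big)dr+\int_0^{d^2}r^{-\frac{1+\beta}2}dr\Big)\le CR^2d^{1-\beta}.$$
The case $t=0$ is the first assertion. The Burkholder--Davis--Gundy inequality gives \eqref{incr}, and Kolmogorov's criterion with $n$ large gives the rest.
\end{proof}

Let $U$ be a solution. By \eqref{growth}, Lemma \ref{conv} applies to $g(U)$ stopped when $\|U_t\|_H$ reaches a given level. As $U$ has bounded paths in $H$, the field $X=I_{g(U)}$ has a version in $\cC$. Testing \eqref{mild} against each Fourier mode and using the stochastic Fubini theorem, we get $U_t=S_tu_0+X(t,\cdot)$ a.s.\ for each $t$, hence for all $t$ by continuity. Thus
\begin{equation}\label{Xeq}
X=I_{g(m+X)},
\end{equation}
and $U$ is the image of $X$ under a fixed continuous map $\cC\to C([0,T];H)$. It suffices to show that the law of $X$ on $\cC$ is unique.

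\section{The Fourier contraction}

\subsection{Folding the coefficient}

For $\eta>0$, let $\Lambda$ be the $4\eta$-periodic function with $\Lambda(w)=w$ on $[-\eta,\eta]$ and $\Lambda(w)=2\eta-w$ on $[\eta,3\eta]$. It is $1$-Lipschitz and $|\Lambda|\le\eta$. Put $\xi_k=\pi k/(2\eta)$ and $K=[g]_\beta/c_g$. The following lemma is Bernstein's theorem, whose classical proof we include.

\begin{lemma}\label{fold}
There is $\eta>0$, depending only on $K$ and $\beta$, such that for every $y\in\R$ the function
$$b_y(w)=\frac{g(y+\Lambda(w))^2}{g(y)^2}-1$$
satisfies $[b_y]_\beta\le4K$ and $b_y(w)=\sum_{k\in\Z}\hat b_y(k)e^{i\xi_kw}$ with $\sum_k|\hat b_y(k)|\le\frac12$.
\end{lemma}

\begin{proof}
Take $K\eta^\beta\le1$. The ratio $\rho(w)=g(y+\Lambda(w))/g(y)$ satisfies $[\rho]_\beta\le K$ and $|\rho-1|\le K\eta^\beta\le1$. Hence $b_y=\rho^2-1$ satisfies $[b_y]_\beta\le4K$ and $|\hat b_y(0)|\le\|b_y\|_\infty\le3K\eta^\beta$.

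Let $j\ge0$ and $h=2^{-j}\eta$. If $2^j\le|k|<2^{j+1}$, then $|\xi_k|h\in[\frac\pi2,\pi)$ and so $|e^{i\xi_kh}-1|^2\ge2$. Parseval's identity for $b_y(\cdot+h)-b_y$ and the Cauchy--Schwarz inequality give
$$\sum_{2^j\le|k|<2^{j+1}}|\hat b_y(k)|\le2^{j/2}\Big(\sum_k|e^{i\xi_kh}-1|^2|\hat b_y(k)|^2\Big)^{1/2}\le4K\eta^\beta\,2^{j(\frac12-\beta)}.$$
Since $\beta>\frac12$, summing over $j$ yields $\sum_k|\hat b_y(k)|\le C_\beta K\eta^\beta$. This is at most $\frac12$ for small $\eta$.
\end{proof}

Fix this $\eta$ and a function $\varphi\in\cC$. Define the frozen and the folded coefficient by
$$\gamma(z)=g\big(m(z)+\varphi(z)\big),\qquad G(z,v)=g\big(m(z)+\varphi(z)+\Lambda(v-\varphi(z))\big).$$
Both are deterministic, and
\begin{equation}\label{agree}
G(z,v)=g(m(z)+v)\qquad\text{if }|v-\varphi(z)|\le\eta .
\end{equation}
Lemma \ref{fold} with $y=m(z)+\varphi(z)$ provides Borel functions $\mu_k(z)=\hat b_y(k)e^{-i\xi_k\varphi(z)}$ such that
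\begin{gather}
\frac{G(z,v)^2}{\gamma(z)^2}=1+\sum_k\mu_k(z)e^{i\xi_kv},\qquad\sum_k|\mu_k(z)|\le\tfrac12,\label{series}\\
|G(z,v)^2-G(z,v')^2|\le4K\gamma(z)^2|v-v'|^\beta.\label{holder}
\end{gather}

\subsection{Comparison of characteristic functionals}

Call a predictable field $\sigma$ \emph{admissible} if $\sigma^2\le2\gamma^2$. By \eqref{growth}, $\sup_t\|\gamma(t,\cdot)\|_{L^{2/\beta}}<\infty$. So Lemma \ref{conv} applies to all admissible fields with a single $R$, and it also shows that each $p^z$ belongs to the real space $L^2_\gamma=L^2(Q,\gamma^2dz)$. For admissible $\sigma$ and $f\in L^2_\gamma$, define
$$\Phi_\sigma(f)=\E\exp\Big(i\int_Qf\sigma\,dW\Big),\qquad
\varepsilon(\sigma)=\sup_{z\in Q}\frac{\E\big|\sigma(z)^2-G(z,I_\sigma(z))^2\big|}{\gamma(z)^2}.$$
The number $\varepsilon(\sigma)$ measures how far $I_\sigma$ is from solving the equation with coefficient $G$.

\begin{lemma}[Contraction]\label{contract}
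Let $\sigma$ and $\sigma'$ be admissible, possibly on different probability spaces. Then
$$\sup_{f\in L^2_\gamma}|\Phi_\sigma(f)-\Phi_{\sigma'}(f)|\le2\varepsilon(\sigma)+2\varepsilon(\sigma').$$
\end{lemma}

\begin{proof}
Fix $f\in L^2_\gamma$ and put
$$M_t=\int_0^t\!\!\int_\T f\sigma\,dW,\qquad A_t=\frac12\int_0^t\!\!\int_\T f^2\gamma^2\,dx\,ds .$$
Here $M$ is a square-integrable martingale and $A$ is deterministic. By It\^o's formula, the bounded process $N_t=e^{iM_t+A_t}$ satisfies
$$dN_t=iN_t\,dM_t-\frac12N_t\int_\T f^2(\sigma^2-\gamma^2)\,dx\,dt .$$
Taking expectations and multiplying by $e^{-A_T}$ gives
\begin{equation}\label{ito}
\Phi_\sigma(f)=e^{-A_T}-\int_Q\E\Big[e^{iM_t}\Big(\frac{\sigma(z)^2}{\gamma(z)^2}-1\Big)\Big]\pi_f(dz),
\end{equation}
where $\pi_f(dz)=\frac12f(z)^2\gamma(z)^2e^{A_t-A_T}dz$. This positive measure does not depend on $\sigma$, and its mass is $\int_0^Te^{A_t-A_T}dA_t\le1$.

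Replacing $\sigma(z)^2$ by $G(z,I_\sigma(z))^2$ in \eqref{ito} therefore costs at most $\varepsilon(\sigma)$. We insert the series \eqref{series} and note that
$$M_t+\xi_kI_\sigma(z)=\int_Qf_{z,k}\,\sigma\,dW,\qquad f_{z,k}:=f\mathbf 1_{[0,t]\times\T}+\xi_kp^z\in L^2_\gamma .$$
The result is
\begin{equation}\label{fixed}
\Big|\Phi_\sigma(f)-e^{-A_T}+\int_Q\sum_k\mu_k(z)\,\Phi_\sigma(f_{z,k})\,\pi_f(dz)\Big|\le\varepsilon(\sigma).
\end{equation}
The same bound holds for $\sigma'$, with the same $A_T$, $\mu_k$, $f_{z,k}$ and $\pi_f$. Let $D\le2$ be the supremum in the statement. Subtracting the two bounds and using $\sum_k|\mu_k|\le\frac12$, we obtain $D\le\frac12D+\varepsilon(\sigma)+\varepsilon(\sigma')$.
\end{proof}

\section{Proof of weak uniqueness}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ and $X'$ be the fields \eqref{Xeq} of two weak mild solutions. Fix $\varphi\in\cC$, take $\gamma$ and $G$ as above, and let $B=\{\psi\in\cC:\|\psi-\varphi\|_\infty<\eta\}$. We show that the laws of $X$ and $X'$ agree on $B$.

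\smallskip
\textbf{Step 1: Continuing the solution after it leaves the ball.}
Let
$$\tau=T\wedge\inf\{t:\|X(t,\cdot)-\varphi(t,\cdot)\|_\infty\ge\eta\}.$$
After $\tau$ we run the folded equation with a delay $\delta>0$. That is, we set $Y_\delta(t,\cdot)=0$ for $t\le0$ and
$$Y_\delta=I_{\sigma_\delta}\ \text{ on }Q,\qquad
\sigma_\delta(z)=\begin{cases}G(z,X(z)),&t\le\tau,\\ G(z,Y_\delta(t-\delta,x)),&t>\tau.\end{cases}$$
These formulas define $\sigma_\delta$ and $Y_\delta$ successively on $[0,\delta],[\delta,2\delta],\dots$. The field $\sigma_\delta$ is predictable, and it is admissible by \eqref{series}.

For $t\le\tau$ we have $\sigma_\delta=g(m+X)$ by \eqref{agree}. By \eqref{Xeq}, the local property of stochastic integrals and continuity, it follows that
\begin{equation}\label{same}
Y_\delta=X\quad\text{on }[0,\tau]\times\T,\quad\text{a.s.}
\end{equation}
In particular $\sigma_\delta(z)=G(z,Y_\delta(z))$ for $t\le\tau$. For $t>\tau$ we use \eqref{holder} and then \eqref{incr}, and find
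$$\varepsilon(\sigma_\delta)\le4K\sup_{z\in Q}\E|Y_\delta(t,x)-Y_\delta(t-\delta,x)|^\beta\le C\delta^{\beta(1-\beta)/4}.$$
Construct $\sigma'_\delta$ and $Y'_\delta$ from $X'$ in the same way.

\smallskip
\textbf{Step 2: The two continuations have a common limit.}
By Lemma \ref{conv} and Prokhorov's theorem, there is a sequence $\delta\to0$ along which the laws of $Y_\delta$ and $Y'_\delta$ converge weakly on $\cC$, say to $\nu$ and $\nu'$. For finitely many $z_j\in Q$ and $\theta_j\in\R$,
$$\E\exp\Big(i\sum_j\theta_jY_\delta(z_j)\Big)=\Phi_{\sigma_\delta}\Big(\sum_j\theta_jp^{z_j}\Big),$$
and likewise for $Y'_\delta$. By Lemma \ref{contract} and Step 1, these two characteristic functions have the same limit. Thus $\nu$ and $\nu'$ have the same finite-dimensional distributions, and $\nu=\nu'$.

\smallskip
\textbf{Step 3: Conclusion.}
Let $F:\cC\to\R$ be bounded, continuous and zero outside $B$. If $X\in B$, then $\tau=T$ and $Y_\delta=X$ by \eqref{same}. If $X\notin B$, then $\|X(\tau,\cdot)-\varphi(\tau,\cdot)\|_\infty=\eta$, so $Y_\delta\notin B$ by \eqref{same}. In both cases $F(Y_\delta)=F(X)$, and similarly $F(Y'_\delta)=F(X')$. Step 2 gives
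$$\E F(X)=\int F\,d\nu=\int F\,d\nu'=\E F(X').$$
The indicator of any open subset of $B$ is an increasing limit of such functions $F$. So the laws of $X$ and $X'$ agree on the open subsets of $B$, and hence on its Borel subsets. The centre $\varphi$ was arbitrary, and countably many balls of radius $\eta$ cover the separable space $\cC$. The two laws are therefore equal.
\end{proof}

\end{document}
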